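\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Nondegenerate Quantum Black Hole Chemistry at Arbitrary Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Double holography was recently shown to separate the color of the cutoff matter from the defect volume. That result concerns the quantum BTZ black hole at weak backreaction, and it leaves the defect central charge tied to the volume. We remove these restrictions. With two Karch--Randall branes, the color, the defect central charge and the defect volume are globally independent at fixed Newton constant and fixed Weyl frame, in every dimension \(d\geq3\) and at any backreaction. We derive the first law and Euler relation for general stationary vacuum black holes, with all chemical potentials given by renormalized volumes. No explicit solution is needed. In a four-dimensional bulk the color potential equals \(T(\pi\chi/2-\int W^2/64\pi)\), where \(\chi\) is the Euler number of the horizon and \(W\) is the Weyl tensor. On static, spherically symmetric branes, backreaction always pushes the brane's chemical potential above its classical equilibrium value. Thus backreaction is detected by the potentials, whereas the rank of the parameter map is insensitive to it. We evaluate all potentials in closed form for the quantum BTZ black hole.
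\end{abstract}

\maketitle

\textit{Introduction.---}A variable in holographic thermodynamics is useful when it can be changed independently of the others and its conjugate can be read from the geometry. Both properties are hard to establish for semiclassical black holes, since few backreacted solutions are known. Karch--Randall (KR) braneworlds help because they turn the backreaction of a holographic CFT into a classical problem in one more dimension \cite{KR,EFK,EFW}.

The standard obstacle appears when the cosmological constant is varied \cite{KRT}. For Einstein gravity in \(\AdS_d\) with radius \(L\), the central charge and the boundary volume scale as
\begin{equation}
 C\sim L^{d-2}/G_N,\qquad \V\sim(\omega L)^{d-2}.
\end{equation}
They move together unless one also varies \(G_N\) \cite{KarchRobinson,Visser} or the Weyl factor \(\omega\) \cite{Ahmed}.

Kumar \cite{Kumar} proposed double holography as a third route. For the quantum BTZ (qBTZ) black hole, he showed that the color \(c_3\) of the brane matter and the defect volume depend on the two brane scales with Jacobian \(1-\frac34\nu^2+O(\nu^4)\), where \(\nu\) measures backreaction. The defect central charge remains proportional to the volume in that analysis, and the boundary potentials are not computed. Explicit potentials are known for C-metric solutions, where they follow from differentiating the exact mass \cite{FPSV,Feng}. Tension work terms are also known for three-dimensional bulks \cite{Kim}. Action calculations show that qBTZ thermodynamics belongs to a region bounded by \emph{two} branes \cite{KK,CS,HPR}, whose tensions the C-metric locks together.

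In this Letter, we treat the two tensions as independent and work directly with the field equations. This lifts the remaining degeneracy between the defect central charge and the volume (see Appendix~\ref{app:jac}). It also gives a geometric first law for general stationary black holes in any dimension (see Appendix~\ref{app:law}). We then show how the potentials measure backreaction (see Appendices~\ref{app:gb} and \ref{app:bound}), and use qBTZ as a test. The setup is sketched in Fig.~\ref{fig:wedge}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.88, every node/.style={font=\small}]
 \fill[blue!5] (0,0) -- (3.2,1.3) -- (3.2,-1.3) -- cycle;
 \draw[thick,blue!70!black] (3.2,1.3) -- (0,0) -- (3.2,-1.3);
 \draw[very thick,red!70!black] (3.2,1.3) -- (3.2,-1.3);
 \fill (0,0) circle (1.6pt);
 \node at (1.3,0.9) {\(B_1\)};
 \node at (1.3,-0.9) {\(B_2\)};
 \node at (1.7,-1.7) {black string};
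 \begin{scope}[xshift=4.6cm]
 \fill[blue!5] (0,0) -- (2.3,0.93) to[bend right=35] (3.2,0.2) -- (3.2,-1.3) -- cycle;
 \draw[thick,blue!70!black] (2.3,0.93) -- (0,0) -- (3.2,-1.3);
 \draw[very thick,red!70!black] (2.3,0.93) to[bend right=35] (3.2,0.2);
 \draw[dashed,thick] (3.2,0.2) -- (3.2,-1.3);
 \fill (0,0) circle (1.6pt);
 \node at (1.3,0.9) {\(B_1\)};
 \node at (1.3,-0.9) {\(B_2\)};
 \node at (1.7,-1.7) {localized black hole};
 \end{scope}
\end{tikzpicture}
\caption{Two branes meet at the defect (dot) at infinity. Horizons are red and the rotation axis is dashed. The parameter map has the same rank for both states, but their chemical potentials differ.}
\label{fig:wedge}
\end{figure}

\textit{The two-brane dictionary.---}We consider a \((d+1)\)-dimensional bulk \(M\), with \(d\geq3\), that ends on branes \(B_1\) and \(B_2\). The Euclidean action is
\begin{align}
 I={}&-\frac{1}{16\pi G}\int_M\Big(\Rs+\frac{d(d-1)}{L^2}\Big)\nonumber\\
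 &-\frac{1}{8\pi G}\sum_i\int_{B_i}\Big(K-\frac{(d-1)t_i}{L}\Big),
\end{align}
where \(t_i=\tanh\sigma_i\) are the dimensionless tensions. The field equations are
\begin{equation}
 \Rs_{ab}=-\frac{d}{L^2}\,g_{ab},\qquad K_{ab}\big|_{B_i}=\frac{t_i}{L}\,h_{ab}.
 \label{eq:eom}
\end{equation}
The usual \(\mathbb Z_2\) doubling amounts to halving \(G\). The vacuum is
\begin{equation}
 g=L^2(\dd\sigma^2+\cosh^2\!\sigma\,\gamma),\qquad -\sigma_2\leq\sigma\leq\sigma_1,
 \label{eq:vac}
\end{equation}
with \(\gamma\) the unit \(\AdS_d\) metric. The branes have curvature radii \(L\cosh\sigma_i\), and the dual theory lives on the sphere \(S^n\), \(n\equiv d-2\), at their common boundary \cite{Akal,Miao}.

It is useful to define
\begin{equation}
 s_i=\int_0^{\sigma_i}\!\cosh^{d-2}\!\sigma\,\dd\sigma,\qquad
 u_i=\int_0^{\sigma_i}\!\cosh^{d}\!\sigma\,\dd\sigma .
\end{equation}
The color \(c\) of the brane matter, the brane charges \(b_i\), and the defect central charge \(C\) \cite{Akal,Miao} are
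\begin{equation}
 c=\frac{L^{d-1}}{G},\qquad b_i=c\,s_i,\qquad C=b_1+b_2 .
 \label{eq:charges}
\end{equation}
For \(d=3\), the Brown--Henneaux central charge is \(3C/2\), and \(c=2c_3\) in the doubled geometry. Setting \(\omega=1\) means that the defect sphere has the curvature radius of \(B_1\):
\begin{equation}
 R=L\cosh\sigma_1,\qquad \V=\mathcal A_nR^n,
 \label{eq:frame}
\end{equation}
where \(\mathcal A_n\) is the area of the unit \(S^n\).

\textit{Nondegeneracy criterion.---}We apply the rank criterion of Ref.~\cite{Kumar} to all three variables. At fixed \(G\),
\begin{equation}
 \det\frac{\partial(\log c,\log\V,\log C)}{\partial(\log L,\sigma_1,\sigma_2)}
 =\frac{n(d-1)\,t_1\cosh^{n}\!\sigma_2}{s_1+s_2}.
 \label{eq:jac}
\end{equation}
This is positive on the whole domain \(L>0\), \(\sigma_1>0\), \(\sigma_1+\sigma_2>0\). The map is a diffeomorphism onto its image, so \((c,\V,C)\) are global coordinates. The same holds if the induced Newton constant is fixed instead of \(G\). In particular, the Jacobian of Ref.~\cite{Kumar} resums to
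\begin{equation}
 \J=\frac{1+\sqrt{1+\nu^2}}{2(1+\nu^2)},
 \label{eq:exactJ}
\end{equation}
which never vanishes. Rank three is maximal, because at fixed \(G\) and \(\omega\) the volume is a function of \(c\) and \(b_1\) (see Appendix~\ref{app:jac}).

\textit{First law.---}Consider stationary solutions of Eq.~\eqref{eq:eom} with a nondegenerate Killing horizon, whose cross section \(\Hor\) is compact and may end on the branes. We impose the normalizable falloff of Appendix~\ref{app:setup} and measure the energy \(E\) from the vacuum. The entropy \(S=\mathrm{Area}(\Hor)/4G\) is the generalized entropy of the brane description. Let \(v\) and \(v_i\) be the vacuum-subtracted Euclidean volumes of \(M\) and \(B_i\), each in units of its own curvature radius.

Along any smooth family of such solutions, we find
\begin{align}
 \dd E&=T\dd S+\Omega\,\dd J-p\,\dd\V+\mu_c\,\dd c+\sum_i\mu_i\,\dd b_i,
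 \label{eq:law}\\
 E&=TS+\Omega J+\mu_c\,c+\sum_i\mu_i b_i .
 \label{eq:euler}
\end{align}
All couplings may vary along the family. The pressure is \(p=E/(n\V)\), and the potentials are
\begin{equation}
 \mu_i=\frac{(d-1)T}{8\pi}\,v_i,\qquad
 \mu_c=\frac{d\,T}{8\pi}\Big(v-\sum_iu_iv_i\Big).
 \label{eq:mus}
\end{equation}
Each brane potential is therefore a renormalized brane volume. The color potential is the amount by which the bulk volume exceeds that of two warped slabs, built over the branes as in Eq.~\eqref{eq:vac}.

At fixed \(G\) and \(\omega\), the last term of Eq.~\eqref{eq:law} becomes \(\mu_2\,\dd C+(\mu_1-\mu_2)\,\dd b_1\), with \(b_1=b_1(c,\V)\). This is a first law in the three independent variables \((c,\V,C)\). Equations~\eqref{eq:law}--\eqref{eq:mus} also hold for one brane coupled to a nongravitating bath, with the \(i=2\) terms omitted (see Appendix~\ref{app:bath}).

\textit{Backreaction and the potentials.---}For \(d=3\), the combination of volumes in \(\mu_c\) is exactly the one that appears in the Gauss--Bonnet theorem. We obtain
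\begin{equation}
 \mu_c=T\left[\frac{\pi}{2}\chi(\Hor)-\frac{1}{64\pi}\int_MW_{abcd}W^{abcd}\right].
 \label{eq:weyl}
\end{equation}
The integral converges without subtraction, and the tensions have dropped out. For static solutions the integrand is nonnegative, so
\begin{equation}
 \mu_c\leq\frac{\pi}{2}\,\chi(\Hor)\,T,
 \label{eq:mucbound}
\end{equation}
with equality only if the bulk is locally \(\AdS_4\). For example, a static annular horizon has \(\mu_c<0\) whenever the bulk has any Weyl curvature.

Equation~\eqref{eq:weyl} is a braneworld counterpart of Anderson's formula for the renormalized volume \cite{Anderson}. That formula has been extended to regions bounded by minimal surfaces \cite{GMT} and applied to black hole thermodynamics \cite{AOR}. The new point here is that the brane terms are precisely \(\mu_ib_i\), so the Weyl integral isolates the color potential.

The brane potentials obey a bound in every dimension. Let \(B_i\) be static and spherically symmetric, with either a regular center or a horizon. Define
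\begin{equation}
 f(r)=\frac{\mathcal A_n}{16\pi}\Big[n\,r^{n-1}(1+r^2)-4\pi RT\,r^n\Big],
 \label{eq:f}
\end{equation}
the off-shell free energy of classical Schwarzschild--\(\AdS_d\) in units of \(C/R\). Then
\begin{equation}
 R\mu_i=
 \begin{cases}
 \mathcal P_i & \text{(regular center)},\\
 f(r_i)+\mathcal P_i & \text{(horizon)}.
 \end{cases}
 \label{eq:excess}
\end{equation}
Here \(r_i>0\) is fixed by the conformal class of the spatial slice, and \(\mathcal P_i\geq0\) is the integral in Eq.~\eqref{eq:P}. It vanishes if and only if the brane metric solves the classical vacuum Einstein equations. Consequently
\begin{equation}
 \mu_i\geq\mu_{\rm cl}(T)\equiv\frac1R\min\Big\{0,\ \inf_{r>0}f(r)\Big\},
 \label{eq:bound}
\end{equation}
and the inequality is strict whenever the brane is backreacted. The right side is the free energy per central charge of the dominant Hawking--Page phase \cite{HP}.

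This bound is related to volume comparison at fixed scalar curvature \cite{BC,DKM}. Our proof combines a conformal rescaling with the reduced-action idea of Ref.~\cite{WY}, and yields the remainder exactly.

\textit{qBTZ as an explicit test.---}The qBTZ solution has scales \(\ell\) and \(\ell_3\), with \(\nu=\ell/\ell_3\), and a state parameter \(z>0\) \cite{EHM,EFW}. Its two branes have \(s_1=1/\nu\) and \(s_2=\nu\). Hence \(R=\ell_3\) and \(C=\ell\ell_3/G\), in agreement with the renormalized Newton constant of Refs.~\cite{EHM,EFW}. With
\begin{equation}
 D=1+3z^2+2\nu z^3,
\end{equation}
Eqs.~\eqref{eq:mus} and \eqref{eq:weyl} give (see Appendix~\ref{app:qbtz})
\begin{align}
 \mu_c&=\frac{z^3\big[(1-\nu^2)(1-z^2)+4\nu z\big]}{2RD^2},\label{eq:qc}\\
 \mu_1&=\frac{1-(2\pi RT)^2}{8R}+\frac{\nu^2z^4(1+z^2)^2}{8RD^2},\label{eq:q1}\\
 \mu_2&=\frac{(1+z^2)^2}{8RD^2}.\label{eq:q2}
\end{align}
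The first term of \(\mu_1\) is the classical BTZ value. Both brane potentials exceed their classical values, as Eq.~\eqref{eq:excess} requires.

As \(\nu\to0\), \(2\mu_c\to z^3(1-z^2)/[\ell_3(1+3z^2)^2]\). This is the leading term of the potential \(\mu_3\) that Ref.~\cite{FPSV} found by differentiating the mass. The two differ at higher orders, because Ref.~\cite{FPSV} fixes the induced couplings while we fix \(b_1\) and \(b_2\).

\textit{Physical interpretation.---}Rank and backreaction are separate properties. To see this, replace \(\gamma\) in Eq.~\eqref{eq:vac} by any Kerr--\(\AdS_d\) metric. The resulting black string is exact for all \((L,\sigma_1,\sigma_2)\) \cite{Miao}, and its branes are classical. It has \(v_1=v_2\) and \(v=(u_1+u_2)v_1\). Therefore \(\mu_c=0\), \(\mu_1=\mu_2\equiv\mu\), and
\begin{equation}
 \dd E=T\dd S+\Omega\,\dd J-p\,\dd\V+\mu\,\dd C .
 \label{eq:string}
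\end{equation}
This is the first law of Ref.~\cite{Ahmed}. Here \(C\) and \(\V\) can be varied independently by changing only the two tensions, with \(L\), \(G\) and \(\omega\) all fixed.

The Jacobian is the same for these strings as for quantum black holes. Contrary to the interpretation in Ref.~\cite{Kumar}, its nonvanishing is thus not itself an effect of backreaction. What backreaction changes is the response to the extra variables. For qBTZ,
\begin{equation}
 \mu_1-\mu_2=\frac{z^3(1+\nu z)(z-\nu)}{RD^2}.
\end{equation}
This vanishes only at \(z=\nu\), where \(\mu_c=z^3(1+\nu^2)^2/(2RD^2)>0\). The potentials of a qBTZ black hole never reduce to those of Eq.~\eqref{eq:string}.

\textit{Discussion.---}We have shown that two-brane holography makes the color, the defect central charge and the volume independent at any backreaction. Their conjugates are geometric, so they can be computed from a single solution, including a numerical one, without constructing its neighbors.

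Our results concern a classical vacuum bulk with pure-tension branes. We have not treated bulk gauge fields or brane curvature terms. The first law holds along every family of solutions that exists, but it does not establish existence. Black strings fill the full parameter space, while the localized C-metric solutions lie on the surface \(s_1s_2=1\). For any family extending them off that surface, Eqs.~\eqref{eq:qc}--\eqref{eq:q2} give the first derivatives of the energy in advance.

\appendix

\section{Boundary conditions and subtracted volumes}
\label{app:setup}

In Appendices~\ref{app:setup}, \ref{app:law}--\ref{app:bound} and \ref{app:bath}, we rescale the metric to \(L=1\) and the defect sphere to unit radius. Hats denote \(\hat\beta=1/(RT)\), \(\hat E=RE\) and \(\hat\Omega=R\Omega\). The vacuum metric in Eq.~\eqref{eq:vac} is
\begin{equation}
 \gamma_0=\frac{\dd\rho^2+(1+\frac{\rho^2}{4})^2\dd\tau^2+(1-\frac{\rho^2}{4})^2\dd\Omega_n^2}{\rho^2},
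\end{equation}
with \(\tau\sim\tau+\hat\beta\) and boundary metric \(q=\dd\tau^2+\dd\Omega_n^2\).

We assume that the solution has a smooth Euclidean section, and that the branes meet only at infinity. With rotation we use the usual complex section \cite{BMY}, in corotating coordinates \(\dd\phi\to\dd\phi-i\hat\Omega\,\dd\tau\). Its shift vector is imaginary, lies along the axial directions and vanishes at the horizon. A sum over rotation planes is implied. In all cases \(\xi=\partial_\tau\) is a Killing vector that is tangent to the branes and vanishes on \(\Hor\).

As \(\rho\to0\), we require
\begin{equation}
 g=\dd\sigma^2+\cosh^2\!\sigma\,\big(\gamma_0+\rho^{d-3}X\big)+O(\rho^{d-1+\epsilon})
 \label{eq:falloff}
\end{equation}
for some \(0<\epsilon\leq1\), with the branes at \(\sigma=\sigma_1\) and \(\sigma=-\sigma_2\). Here \(X=X_{\mu\nu}\dd x^\mu\dd x^\nu\) is a stationary, \(q\)-traceless tensor on the defect. It is independent of \(\sigma\) and \(\rho\), and represents the massless graviton. The remainder accommodates the faster-decaying massive modes \cite{HuMiao}. It is measured in an orthonormal frame. The same bound applies to its first two covariant derivatives, and to the derivatives of all these along a family.

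The defect stress tensor \cite{dHSS}, with the vacuum part removed, is
\begin{equation}
 T_{\mu\nu}=\frac{(d-1)C}{16\pi}X_{\mu\nu}.
 \label{eq:stress}
\end{equation}
Its charges \(\hat E\) and \(J\) satisfy the usual relations
\begin{align}
 -\int\!\sqrt q\;T^\tau{}_\tau&=\hat\beta(\hat E-\hat\Omega J),\label{eq:T1}\\
 -\tfrac12\int\!\sqrt q\;T^{\mu\nu}\delta q_{\mu\nu}&=\hat E\,\delta\hat\beta-J\,\delta(\hat\beta\hat\Omega),\label{eq:T2}
\end{align}
where \(\delta\) is taken at fixed \(\tau/\hat\beta\).

Cut off the geometry at a wall \(\Gamma\) of small constant \(\rho\). Let \(\Vol\) and \(A_i\) be the volumes of the remaining bulk and branes. For any cutoff quantity, \(\Delta\) denotes the \(\rho\to0\) limit of its excess over the vacuum with the same \(\sigma_i\), \(\hat\beta\) and \(\hat\Omega\). We define
\begin{equation}
 v=\Delta\Vol,\qquad v_i=\frac{\Delta A_i}{\cosh^d\sigma_i}.
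\end{equation}
Since \(X\) is traceless, the volume elements differ from the vacuum ones by \(O(\rho^{\epsilon-1})\,\dd\rho\). These limits therefore exist, and they commute with variation along a family.

\section{Exact Jacobians}
\label{app:jac}

Allow any frame \(R=L\varphi(\sigma_1)\) with \(\varphi,\varphi'>0\), and hold \(GL^{-\alpha}\) fixed. The choice \(\alpha=0\) fixes the bulk Newton constant, and \(\alpha=1\) fixes the induced one. Up to constants,
\begin{align}
 \log c&=(d-1-\alpha)\log L,\nonumber\\
 \log\V&=n\log L+n\log\varphi(\sigma_1),\\
 \log C&=\log c+\log(s_1+s_2).\nonumber
\end{align}
The Jacobian matrix is triangular, with determinant
\begin{equation}
 n(d-1-\alpha)\,\frac{\varphi'}{\varphi}\,\frac{\cosh^n\sigma_2}{s_1+s_2}>0 .
\end{equation}
For \(\alpha=0\) and \(\varphi=\cosh\sigma_1\), this is Eq.~\eqref{eq:jac}.

The map is also injective. The color determines \(L\), the volume then determines \(\sigma_1\), and \(C\) determines \(\sigma_2\), since \(s_2\) is an increasing bijection of the real line. In the case of Eq.~\eqref{eq:jac}, the image is \(c>0\), \(C>0\), \(R>(Gc)^{1/(d-1)}\). Likewise, \(c\) and \(b_1\) determine \(L\) and \(\sigma_1\), and hence \(\V\). This is the single relation among \((c,b_1,b_2,\V)\).

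Ref.~\cite{Kumar} has \(d=3\) and \(\alpha=1\), and takes \(R\) to be the radius in the induced action. Its exact value is \(L_3=L/\sqrt{2(1-t_1)}\), where \(t_1=(1+\nu^2)^{-1/2}\) and \(L=\ell t_1\) \cite{EFW,FPSV}. Using \(\dd t_1/\dd\log\nu=-t_1(1-t_1^2)\), we find
\begin{align}
 \det\frac{\partial(\log c_3,\log L_3)}{\partial(\log L,\log\nu)}&=-\frac{t_1(1+t_1)}{2},\\
 \det\frac{\partial(\log L,\log\nu)}{\partial(\log\ell,\log\ell_3)}&=-1 .
\end{align}
The product is Eq.~\eqref{eq:exactJ}, whose expansion is \(1-\frac34\nu^2+O(\nu^4)\).

\section{Derivation of the first law}
\label{app:law}

Define the subtracted bulk and brane action
\begin{equation}
 I=\frac{c}{8\pi}\,\Delta\Big(d\,\Vol-\sum_it_iA_i\Big).
 \label{eq:I}
\end{equation}
We evaluate \(I\) and \(\delta I\) from Eq.~\eqref{eq:eom}.

On the wall, Eq.~\eqref{eq:falloff} implies that the area element and the trace \(K\) agree with the vacuum up to relative order \(\rho^{d-1+\epsilon}\). To the same accuracy, the only change in the extrinsic curvature is
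\begin{equation}
 K^\mu{}_\nu-K_0^\mu{}_\nu=-\frac{d-1}{2\cosh\sigma}\,\rho^{d-1}X^\mu{}_\nu .
 \label{eq:dK}
\end{equation}
The leading area element is \(\rho^{1-d}\cosh^{d-1}\!\sigma\sqrt q\,\dd\sigma\). Integrating Eq.~\eqref{eq:dK} over \(\sigma\) thus produces the factor \(s_1+s_2=C/c\).

\subsection*{Value of the action}

Killing's identity shows that \(Z^a=(\nabla^a\xi^b)\partial_b\tau\) has divergence \(-\Rs^\tau{}_\tau=d\). Its flux density through a boundary tangent to \(\xi\) is \(K^\tau{}_\tau\), which equals \(t_i\) on \(B_i\). By smoothness, its flux into a thin tube around \(\Hor\) is \(-2\pi\,\mathrm{Area}(\Hor)\). Hence
\begin{equation}
 d\,\Vol-\sum_it_iA_i=\int_\Gamma K^\tau{}_\tau-2\pi\,\mathrm{Area}(\Hor).
\end{equation}
Subtracting the vacuum and using Eqs.~\eqref{eq:dK}, \eqref{eq:stress} and \eqref{eq:T1} gives
\begin{equation}
 I=\hat\beta(\hat E-\hat\Omega J)-S .
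 \label{eq:qsr}
\end{equation}

\subsection*{Variation of the action}

We use the Schl\"afli formula for Einstein metrics \cite{RS}, which follows in two steps. First, \(\delta\Rs=0\) gives
\begin{equation}
 d\,g^{ab}\delta g_{ab}=-\nabla^a\theta_a,\quad
 \theta_a=\nabla^b\delta g_{ab}-g^{bc}\nabla_a\delta g_{bc}.
\end{equation}
Second, on a boundary face with outward normal \(e\),
\begin{equation}
 e^a\theta_a=-2\delta K-K^{ab}\delta h_{ab}-D_a(h^{ab}e^c\delta g_{bc}).
\end{equation}
Therefore \(2d\,\delta\Vol\) is the integral of \(2\delta K+K^{ab}\delta h_{ab}\) over all faces, plus corner integrals of mixed components of \(\delta g\). The brane \(B_i\) contributes \(2dA_i\delta t_i+2t_i\delta A_i\), so
\begin{align}
 \delta\Big(d\,\Vol&-\sum_it_iA_i\Big)=(d-1)\sum_iA_i\,\delta t_i\nonumber\\
 &+\frac12\int_\Gamma(2\delta K+K^{ab}\delta h_{ab})+\text{corners}.
 \label{eq:schlafli}
\end{align}

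To keep the manifold fixed, use the coordinates \(\tau/\hat\beta\) and \((\sigma+\sigma_2)/(\sigma_1+\sigma_2)\). The explicit terms in Eq.~\eqref{eq:falloff} remain block diagonal, so the corner integrals are \(O(\rho^\epsilon)\).

Now subtract Eq.~\eqref{eq:schlafli} for the vacuum. The \(\delta K\) term leaves \(O(\rho^\epsilon)\). The change in \(h^{-1}\delta h\) is multiplied by \(K_0^\mu{}_\nu=\delta^\mu_\nu/\cosh\sigma+O(\rho^2)\). Only its trace matters, and this also leaves \(O(\rho^\epsilon)\). What survives is Eq.~\eqref{eq:dK} contracted with the vacuum value of \(h^{-1}\delta h\). The variation of the warp factor drops out because \(X\) is traceless. The subtracted wall term is then
\begin{equation}
 -\frac{d-1}{4}(s_1+s_2)\int\!\sqrt q\;X^{\mu\nu}\delta q_{\mu\nu}.
\end{equation}
We also have \(\Delta A_i\,\delta t_i=v_i\,\delta s_i\) and \(c\,\delta s_i=\delta b_i-s_i\delta c\). With Eq.~\eqref{eq:T2}, this gives
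\begin{align}
 \delta I={}&\hat E\,\delta\hat\beta-J\,\delta(\hat\beta\hat\Omega)+I\,\frac{\delta c}{c}\nonumber\\
 &+\frac{d-1}{8\pi}\sum_iv_i(\delta b_i-s_i\,\delta c).
 \label{eq:dI}
\end{align}

The coefficient of \(\delta b_i\) is \(\mu_i/T\). By Eq.~\eqref{eq:I} and the identity \(t_i\cosh^d\sigma_i+(d-1)s_i=d\,u_i\), the coefficient of \(\delta c\) is \(\mu_c/T\). Both are as stated in Eq.~\eqref{eq:mus}. It follows that \(TI=\mu_cc+\sum_i\mu_ib_i\), which together with Eq.~\eqref{eq:qsr} is the Euler relation. Finally, equate Eq.~\eqref{eq:dI} with the variation of Eq.~\eqref{eq:qsr}, and use \(\delta\hat E/R=\delta E+E\,\delta\V/(n\V)\). The result is Eq.~\eqref{eq:law}.

\section{Color potential from Gauss--Bonnet}
\label{app:gb}

For a compact Riemannian four-manifold with corners, the Gauss--Bonnet theorem \cite{AW,Chern} states
\begin{align}
 32\pi^2\chi={}&\int\Big(W^2-2|\mathrm{Ric}^{\circ}|^2+\frac{\Rs^2}{6}\Big)+\text{corners}\nonumber\\
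 &+4\oint\delta^{abc}_{efg}K^e_a\Big(\tfrac12\bar\Rs^{fg}{}_{bc}-\tfrac13K^f_bK^g_c\Big).
 \label{eq:cgb}
\end{align}
Here \(\mathrm{Ric}^\circ\) is the trace-free Ricci tensor and the bar denotes intrinsic boundary curvature. The corner integrands are local functions of the angle and the curvatures.

The formula also holds on the complex section. To see this, multiply the shift by a constant. For imaginary values of the constant the metric is Riemannian. The volume elements and boundary normals do not depend on it, so the right side of Eq.~\eqref{eq:cgb} is a polynomial in the constant. It therefore takes the same value everywhere.

Apply Eq.~\eqref{eq:cgb} to the cutoff geometry. The bulk integrand is \(W^2+24\). On \(B_i\) the Gauss equation gives \(\bar\Rs=-6(1-t_i^2)\), so that face contributes
\begin{equation}
 4(t_i\bar\Rs-2t_i^3)A_i=-8t_i(3-2t_i^2)A_i=-\frac{24\,u_iA_i}{\cosh^3\sigma_i}.
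\end{equation}
The last step uses \(u_i=\sinh\sigma_i+\frac13\sinh^3\sigma_i\).

The wall and its corners have area \(O(\rho^{-2})\), so only \(O(\rho^2)\) changes in their integrands survive the subtraction. Such a change is a scalar linear in \(X\). It contains no derivatives along the defect, since each costs a power of \(\rho\). At leading order the background is isotropic along the defect, so the scalar is proportional to \(\mathrm{tr}\,X=0\).

The Euler number of a space with a circle action equals that of its fixed set. Thus \(\chi(M)=\chi(\Hor)\), while the vacuum has \(\chi=0\) and \(W=0\). Subtracting the vacuum gives
\begin{equation}
 32\pi^2\chi(\Hor)=\int_MW^2+24\Big(v-\sum_iu_iv_i\Big).
\end{equation}
The Weyl integral converges because all the other terms do. Substitution into Eq.~\eqref{eq:mus} proves Eq.~\eqref{eq:weyl}.

\section{Bound on the brane potentials}
\label{app:bound}

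Rescale the brane metric to unit curvature radius,
\begin{equation}
 h=N(\lambda)^2\dd\tau^2+\dd\lambda^2+r(\lambda)^2\dd\Omega_n^2,\qquad\lambda\geq0 .
\end{equation}
At \(\lambda=0\) there is either a regular center or a horizon with \(N=0\) and \(N'=2\pi RT\). The Gauss equation and Eq.~\eqref{eq:eom} fix the scalar curvature of \(h\) to be \(-d(d-1)\). This is the only field equation we use. For some constant \(m\), Eq.~\eqref{eq:falloff} gives
\begin{align}
 N&=N_0\Big[1-\frac{n\,m\,\rho^{d-1}}{2(d-1)}+\dots\Big],\nonumber\\
 r&=r_0\Big[1+\frac{m\,\rho^{d-1}}{2(d-1)}+\dots\Big],
 \label{eq:Nr}
\end{align}
where \(N_0\) and \(r_0\) are the vacuum functions and \(\dd\lambda=-(1+\dots)\,\dd\rho/\rho\). Dots denote \(O(\rho^{d-1+\epsilon})\).

\subsection*{Comparison metric}

With \(\zeta=\int_\lambda^\infty\dd\lambda/r\), the spatial metric is \(r^2(\dd\zeta^2+\dd\Omega_n^2)\). Equation~\eqref{eq:Nr} becomes
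\begin{equation}
 r=\frac{1}{\sinh\zeta}\Big[1+\frac{m}{2d}\,\zeta^{d-1}+\dots\Big].
 \label{eq:rzeta}
\end{equation}

If there is a horizon, it lies at finite \(\zeta\). A Schwarzschild--AdS slice with horizon radius \(r_i\) has mass parameter \(\tilde m=r_i^{n-1}(1+r_i^2)\), and its horizon lies at
\begin{equation}
 \zeta=\int_1^\infty\frac{\dd x}{x\sqrt{1-x^{1-n}+r_i^2(x^2-x^{1-n})}} .
\end{equation}
This decreases strictly from \(\infty\) to \(0\) as \(r_i\) increases. Hence exactly one such slice has the same range of \(\zeta\) as the brane. Call its area radius \(\tilde r(\zeta)\). If the brane has a regular center, take instead hyperbolic space, with \(\tilde r=1/\sinh\zeta\) and \(\tilde m=0\).

In both cases \(\psi=\log(\tilde r/r)\) and \(\psi'\) are bounded at \(\lambda=0\). Equation~\eqref{eq:rzeta} applies to both slices, so
\begin{equation}
 \psi=\frac{\tilde m-m}{2d}\,\rho^{d-1}+\dots .
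 \label{eq:psi}
\end{equation}

\subsection*{Remainder formula}

We compute the scalar curvature \(\tilde\Rs\) of \(\tilde h=e^{2\psi}h\) in two ways. Its spatial slice has scalar curvature \(-n(d-1)\), so the static decomposition gives
\begin{equation}
 \big[\tilde\Rs+n(d-1)\big]e^{d\psi}Nr^n=-2\big[e^{n\psi}r^n(N'+N\psi')\big]' .
\end{equation}
The conformal transformation law gives
\begin{align}
 \tilde\Rs\,e^{d\psi}Nr^n={}&(d-1)e^{n\psi}Nr^n(n\psi'^2-d)\nonumber\\
 &-2(d-1)\big[e^{n\psi}Nr^n\psi'\big]' .
\end{align}
Eliminating \(\tilde\Rs\), we obtain
\begin{equation}
 2(d-1)Nr^n=Q'+(d-1)Nr^nU,
 \label{eq:ode}
\end{equation}
where
\begin{align}
 Q&=2e^{n\psi}r^n(N'-nN\psi'),\\
 U&=ne^{n\psi}\psi'^2+ne^{d\psi}-d\,e^{n\psi}+2 .
\end{align}
Since \(n+2=d\), the weighted arithmetic--geometric mean inequality gives \(U\geq0\), with equality only where \(\psi=0\).

At \(\lambda=0\), \(Q\) equals \(4\pi RT\,r_i^n\) for a horizon and zero for a center. At the cutoff, Eqs.~\eqref{eq:Nr} and \eqref{eq:psi} give
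\begin{equation}
 \Delta Q=nm+n(\tilde m-m)=n\tilde m .
\end{equation}
Now integrate Eq.~\eqref{eq:ode}, subtract the vacuum, and use \(v_i=\hat\beta\mathcal A_n\,\Delta\!\int Nr^n\dd\lambda\) in Eq.~\eqref{eq:mus}. This proves Eq.~\eqref{eq:excess}, with
\begin{equation}
 \mathcal P_i=\frac{(d-1)\mathcal A_n}{16\pi}\int_0^\infty Nr^nU\,\dd\lambda .
 \label{eq:P}
\end{equation}

If \(\mathcal P_i=0\), then \(\psi=0\) and the slice is the classical one. The scalar curvature condition reduces to \(\nabla^2N=(d-1)N\) on that slice. Up to scale, this has one solution that vanishes at the horizon or is regular at the center, namely the classical lapse. Thus \(h\) is Einstein. Conversely, if \(h\) is Einstein, Birkhoff's theorem and the uniqueness of \(r_i\) give \(\psi=0\).

\section{qBTZ: scales and potentials}
\label{app:qbtz}

Rescaling the coordinates of Refs.~\cite{EHM,EFW} to put the axis at \(x=1\), the Euclidean C-metric is
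\begin{equation}
 g=\frac{\ell^2}{(x-y)^2}\Big[\mathcal F\dd\tau^2+\frac{\dd y^2}{\mathcal F}+\frac{\dd x^2}{\mathcal G}+\mathcal G\dd\phi^2\Big],
\end{equation}
with \(L=\ell/\sqrt{1+\nu^2}\) and
\begin{equation}
 \mathcal G(x)=1-kx^2-(1-k)x^3,\quad \mathcal F(y)=1+\nu^2-\mathcal G(y).
\end{equation}
We keep \(0\leq x\leq1\) and \(-w\leq y\leq0\), where \(w=\nu z\). The horizon condition \(\mathcal F(-w)=0\) fixes
\begin{equation}
 k=\frac{wz^2-1}{z^2(1+w)}.
\end{equation}
The branes are \(x=0\) and \(y=0\), with \(t_1=L/\ell\) and \(t_2=\nu L/\ell\). The horizon is a disk, so \(\chi(\Hor)=1\).

Smoothness fixes the periods of \(\phi\) and \(\tau\) to be \(2\pi\eta\) and \(2\pi\eta D/(wP)\), where
\begin{equation}
 \eta=\frac{2}{3-k}=\frac{2z^2(1+w)}{D},\qquad P=2+3w+wz^2 .
\end{equation}
Without the cubic terms, \(g\) takes the form \eqref{eq:vac} with a locally \(\AdS_3\) metric \(\gamma\) \cite{EFW}. The cubic terms are \(O(\rho^3)\) corrections near the defect \(x=y=0\). Hence Eq.~\eqref{eq:falloff} holds with \(\epsilon=1\), and we recover the known quantities
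\begin{equation}
 T=\frac{zP}{2\pi RD},\quad S=\frac{\pi Cz}{D},\quad E=\frac{C(1-k\eta^2)}{8R}.
\end{equation}

The Weyl invariant is \(W^2=12(1-k)^2(x-y)^6/\ell^4\), and \(\sqrt g=\ell^4/(x-y)^4\). The integrand is a polynomial, and
\begin{equation}
 \int_MW^2=32\pi^2\,\frac{(1+z^2)^2(2+3w+2w^2)}{DP}.
\end{equation}
Equation~\eqref{eq:qc} then follows from Eq.~\eqref{eq:weyl} and
\begin{align}
 DP&-(1+z^2)^2(2+3w+2w^2)\nonumber\\
 &=2z^2\big[(1-\nu^2)(1-z^2)+4w\big].
\end{align}

For the brane volumes, use \(r=\eta\nu/|y|\) on \(B_1\) and \(r=\eta/x\) on \(B_2\). In both cases the rescaled volume element, integrated over the two circles, is \(2\pi\hat\beta\,r\,\dd r\). The ranges are
\begin{align}
 B_1:&\quad \eta^2/z^2\leq r^2\leq\rho^{-2}-k\eta^2/2+o(1),\nonumber\\
 B_2:&\quad \eta^2\leq r^2\leq\rho^{-2}+k\eta^2/2+o(1).
\end{align}
The vacuum range is \(0\leq r^2\leq\rho^{-2}-1/2+o(1)\). Equation~\eqref{eq:mus} gives
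\begin{equation}
 8R\mu_1=1-k\eta^2-\frac{2\eta^2}{z^2},\qquad 8R\mu_2=1+k\eta^2-2\eta^2,
\end{equation}
which are Eqs.~\eqref{eq:q1} and \eqref{eq:q2}.

There are two independent checks. First, substitution shows that \(E-TS\) and \(c(\mu_c+\mu_1/\nu+\nu\mu_2)\) both equal
\begin{equation}
 F=\frac CR\left[\frac18-\frac{z^2(1+2w+2wz^2+w^2z^2)}{2D^2}\right].
\end{equation}
This tests the Weyl integral against the brane volumes. Second, at fixed \(z\), \(c\) and \(R\), direct differentiation gives
\begin{align}
 \partial_\nu E-T\partial_\nu S&=F\,\partial_\nu\log C+\frac{Cz^3(1-z^2)}{2RD^2}\nonumber\\
 &=c\,(\mu_2-\mu_1/\nu^2),
\end{align}
in agreement with Eq.~\eqref{eq:law}.

\section{One brane coupled to a bath}
\label{app:bath}

Remove \(B_2\), so that \(-\infty<\sigma\leq\sigma_1\). There is then no massless graviton. Outside a compact set, we replace Eq.~\eqref{eq:falloff} by
\begin{align}
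 g={}&\dd\sigma^2+\cosh^2\!\sigma\,\gamma_0+\cosh^{2-d}\!\sigma\;Y\nonumber\\
 &+O\big(\rho^{d-1+\epsilon}\cosh^{-d-1}\!\sigma\big).
\end{align}
Here \(Y\) is a stationary, \(\gamma_0\)-traceless tensor on \(\AdS_d\) of size \(O(\rho^{d-1+\epsilon})\), and derivatives are bounded as before. The bath stress tensor is \(T_{ab}=d\,c\,Y_{ab}/16\pi\) \cite{dHSS}. Its charges converge and obey Eqs.~\eqref{eq:T1} and \eqref{eq:T2}, with \(q\) replaced by \(\gamma_0\).

Add a second wall at \(\sigma=-\Sigma\), and absorb \(\delta\sigma_1\) by a reparametrization supported near the brane. On the constant-\(\rho\) wall and its corners, all subtracted integrands are \(O(\rho^\epsilon\cosh^{-2}\!\sigma)\), so these terms vanish in the limit. On the new wall, the area element and \(K\) are unchanged at relative order \(\cosh^{-d}\Sigma\), while
\begin{equation}
 K^a{}_b-K_0^a{}_b=-\frac d2\cosh^{-d}\!\Sigma\;Y^a{}_b+\dots .
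\end{equation}
This replaces Eq.~\eqref{eq:dK}. The steps of Appendix~\ref{app:law} then give Eqs.~\eqref{eq:qsr} and \eqref{eq:dI} without the \(i=2\) terms. In Appendix~\ref{app:gb}, the new wall contributes only \(\mathrm{tr}\,Y=0\). Appendix~\ref{app:bound} applies with \(m=0\). Hence Eqs.~\eqref{eq:law}--\eqref{eq:bound} hold for a single KR brane as well.

\begin{thebibliography}{99}

\bibitem{KR} A.~Karch and L.~Randall, JHEP \textbf{05} (2001) 008, arXiv:hep-th/0011156.

\bibitem{EFK} R.~Emparan, A.~Fabbri and N.~Kaloper, JHEP \textbf{08} (2002) 043, arXiv:hep-th/0206155.

\bibitem{EFW} R.~Emparan, A.~M.~Frassino and B.~Way, ``Quantum BTZ black hole,'' JHEP \textbf{11} (2020) 137, arXiv:2007.15999.

\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, Class. Quant. Grav. \textbf{26} (2009) 195011, arXiv:0904.2765.

\bibitem{KarchRobinson} A.~Karch and B.~Robinson, JHEP \textbf{12} (2015) 073, arXiv:1510.02472.

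\bibitem{Visser} M.~R.~Visser, Phys. Rev. D \textbf{105} (2022) 106014, arXiv:2101.04145.

\bibitem{Ahmed} M.~B.~Ahmed, W.~Cong, D.~Kubiz\v n\'ak, R.~B.~Mann and M.~R.~Visser, ``Holographic dual of extended black hole thermodynamics,'' arXiv:2302.08163.

\bibitem{Kumar} N.~Kumar, ``Quantum black hole chemistry from double holography,'' arXiv:2606.28408.

\bibitem{FPSV} A.~M.~Frassino, J.~F.~Pedraza, A.~Svesko and M.~R.~Visser, ``Higher-dimensional origin of extended black hole thermodynamics,'' arXiv:2212.14055.

\bibitem{Feng} Y.~Feng, H.~Ma, R.~B.~Mann, Y.~Xue and M.~Zhang, ``Quantum charged black holes,'' arXiv:2404.07192.

\bibitem{Kim} K.~K.~Kim \textit{et al.}, ``End of the world perspective to BCFT,'' arXiv:2309.13624.

\bibitem{KK} H.~Kudoh and Y.~Kurita, Phys. Rev. D \textbf{70} (2004) 084029, arXiv:gr-qc/0406107.

\bibitem{CS} Y.~Cao and A.~Svesko, ``Action integrals for quantum BTZ black holes,'' arXiv:2601.21779.

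\bibitem{HPR} R.~A.~Hennigar, A.~K.~Patra and S.~F.~Ross, ``Quantum solitons,'' arXiv:2604.05026.

\bibitem{Akal} I.~Akal, Y.~Kusuki, T.~Takayanagi and Z.~Wei, ``Codimension two holography for wedges,'' arXiv:2007.06800.

\bibitem{Miao} R.-X.~Miao, ``An exact construction of codimension two holography,'' arXiv:2009.06263.

\bibitem{Anderson} M.~T.~Anderson, ``\(L^2\) curvature and volume renormalization of AHE metrics on 4-manifolds,'' arXiv:math/0011051.

\bibitem{GMT} M.~J.~Gursky, S.~E.~McKeown and A.~J.~Tyrrell, ``Renormalized volume of minimally bounded regions in asymptotically hyperbolic Einstein spaces,'' arXiv:2101.11755.

\bibitem{AOR} G.~Arenas-Henriquez, R.~Olea and D.~Rivera-Betancour, ``Regular/singular black hole thermodynamics from renormalised volume/area,'' arXiv:2611.22107.

\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun. Math. Phys. \textbf{87} (1983) 577.

\bibitem{BC} S.~Brendle and O.~Chodosh, ``A volume comparison theorem for asymptotically hyperbolic manifolds,'' arXiv:1305.6628.

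\bibitem{DKM} M.~Dahl, K.~Kr\"oncke and S.~McCormick, ``A volume-renormalized mass for asymptotically hyperbolic manifolds,'' arXiv:2307.06196.

\bibitem{WY} B.~F.~Whiting and J.~W.~York, Phys. Rev. Lett. \textbf{61} (1988) 1336.

\bibitem{EHM} R.~Emparan, G.~T.~Horowitz and R.~C.~Myers, JHEP \textbf{01} (2000) 021, arXiv:hep-th/9912135.

\bibitem{BMY} J.~D.~Brown, E.~A.~Martinez and J.~W.~York, Phys. Rev. Lett. \textbf{66} (1991) 2281.

\bibitem{HuMiao} P.-J.~Hu and R.-X.~Miao, ``Effective action, spectrum and first law of wedge holography,'' arXiv:2201.02014.

\bibitem{dHSS} S.~de~Haro, K.~Skenderis and S.~N.~Solodukhin, Commun. Math. Phys. \textbf{217} (2001) 595, arXiv:hep-th/0002230.

\bibitem{RS} I.~Rivin and J.-M.~Schlenker, ``The Schl\"afli formula in Einstein manifolds with boundary,'' Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999) 18.

\bibitem{AW} C.~B.~Allendoerfer and A.~Weil, Trans. Amer. Math. Soc. \textbf{53} (1943) 101.

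\bibitem{Chern} S.-S.~Chern, Ann. Math. \textbf{46} (1945) 674.

\end{thebibliography}

\end{document}
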